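# Stable imaginary elements and invariant tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Park constructed one-parameter families of stable imaginary elements of the dual canonical basis in finite type. We count all stable elements for the longest Weyl group element, weight by weight, in terms of third Frobenius–Schur indicators. Modulo frozen factors they are the lattice points of a cone over a mod 3 homology sphere. This cone has dimension $d=2\sum\lfloor d_i/6\rfloor$, where the sum runs over the even degrees of the Weyl group. Every stable imaginary element therefore lies in a $d$-parameter family, and $d$ is optimal. We also construct an explicit stable imaginary element from each nonzero dominant solution of $\lambda-v\lambda+v^2\lambda=0$. In the types of Leclerc's examples, this gives the complete list.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra with Weyl group $W$, and let $B(\infty)$ be the crystal indexing the dual canonical basis of $A_q(\mathfrak n)$. A basis element is *imaginary* if its square is not a basis element up to a power of $q$. Leclerc [Le03] found the first examples, in types $A_5$, $B_3$, $C_3$, $D_4$ and $G_2$. Later constructions include [LM18, BC23, HKLP26].

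The closest earlier work is that of Lee and Park [LP26]. They call an element *stable* if the quantum twist automorphism of Kimura and Oya [KO21] fixes it up to a frozen factor, and they prove that non-frozen stable elements are imaginary. Their main theorem [LP26, Theorem 5.4] produces a stable imaginary element under seven hypotheses. It yields one-parameter families that contain Leclerc's examples, and they observe that it misses an element in type $G_2$. Jung [Ju26] has since shown that the twist commutes with Kashiwara's similarity maps.

In this paper we study the set of all stable elements for the longest element $w_0$, in every finite type. There are three main results.

**Construction** (Theorem 4.2). Every nonzero dominant weight $\lambda$ and $v\in W$ with
$$\lambda-v\lambda+v^2\lambda=0$$
give an explicit stable imaginary element $b(\lambda,v)$. These include the elements of Lee and Park, and the one their theorem misses. In type $E_8$ they contain a linear family with eight parameters.

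**Enumeration** (Theorem 5.1). If $w_0=-1$ and $\beta$ is dominant, the number of stable elements of weight $-\beta$ is
$$\int_K\chi_\beta(k^3)\,dk,$$
where $K$ is the compact group. Other weights carry no stable elements. The remaining types are handled by the orbit Lie algebra.

**The optimal number of parameters** (Theorem 6.1). Modulo frozen factors, the stable elements are the lattice points of a polyhedral cone over an $\mathbb F_3$-homology sphere of dimension $d-1$. Here
$$d=2\sum_{d_i\text{ even}}\lfloor d_i/6\rfloor \tag{1.1}$$
and the $d_i$ are the degrees of $W$. With $\delta(k)=2\lfloor k(k-1)/6\rfloor$, the values are as follows.

| type | $A_n$ | $B_n,C_n$ | $D_{2m+1}$ | $D_{2m}$ | $E_6,F_4$ | $E_7$ | $E_8$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| $d$ | $\delta(\lceil n/2\rceil)$ | $\delta(n)$ | $\delta(2m)$ | $\delta(2m-1)+2\lfloor m/3\rfloor$ | $8$ | $20$ | $40$ | $2$ |

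Leclerc's five types and $A_6$ are exactly those with $d=2$. There we list all stable imaginary elements (Theorem 7.1).

The key ingredient is that the twist rotates invariant trilinear forms, up to a diagram automorphism. This idea is not new. Lusztig [Lu93, 28.2.9] proved that rotation preserves the canonical basis of invariants, and Goncharov and Shen [GS18] describe Donaldson–Thomas transformations by such a rotation. Fixed basis elements are counted by traces in [We16, FK14, HS15]. We combine this with Kumar's strong form of the Parthasarathy–Ranga Rao–Varadarajan (PRV) conjecture [Ku88], Smith theory, and a heat kernel argument in the manner of [Liu96].

Some questions remain open. For $d>2$ we do not have a closed parametrization of all stable elements, and we do not prove that the homology sphere is a sphere. For $w\ne w_0$ we obtain examples (Remark 4.6) but no classification.

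The paper is arranged as follows. Section 2 collects the results we quote, and Section 3 relates the twist to invariant tensors. Sections 4, 5 and 6 prove the three main results. Section 7 treats Leclerc's types, and Section 8 passes to quantum affine algebras.

**Convention.**

(a) For weights, $\lambda\preceq\mu$ means that $\mu-\lambda$ is dominant. We write $\overline\lambda$ for the dominant conjugate of $\lambda$ and $W_\lambda$ for its stabilizer.

(b) A *piecewise linear* map is continuous, and is linear with rational coefficients on each cone of a finite rational fan. Such a map is determined by its values at lattice points.

(c) $f\asymp g$ means that $f/g$ stays between two positive constants.

## 2. Preliminaries

### 2.1. Crystals

Let $G$ be the simply connected group of $\mathfrak g$, with a pinning and subgroups $T$, $N_\pm$, $B_\pm$. We use the usual notation $I$, $P$, $P_+$, $Q$, $\alpha_i$, $h_i$, $\Lambda_i$, $\rho$. Let $\sigma$ be the diagram automorphism $i\mapsto i^*$, which acts on $P$ by $-w_0$.

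Let $g\mapsto g^T$ be the anti-automorphism exchanging $e_i$ and $f_i$, and let $\bar w$ be the standard lift of $w\in W$. The irreducible module $V(\lambda)$ has a contravariant form $(\ ,\ )$, extremal vectors $u_{w\lambda}=\bar wu_\lambda$, and Demazure submodules $V_w(\lambda)=U(\mathfrak n_+)u_{w\lambda}$. We have
$$n^T=\bar w_0\,\sigma(n)^{-1}\bar w_0^{-1}\quad(n\in N_-),\qquad \bar w_0^2|_{V(\lambda)}=(-1)^{\langle2\rho^\vee,\lambda\rangle}. \tag{2.1}$$

For $b\in B(\infty)$, let $g_b\in\mathbb C[N_-]$ be the specialization at $q=1$ of the dual canonical basis element. Put $\varepsilon(b)=\sum\varepsilon_i(b)\Lambda_i$ and $\varepsilon^*(b)=\varepsilon(*b)$. For $u\in V(\lambda)$, put $D_u(n)=(u,nu_\lambda)$. We use the following facts [Ka91, Ka93].

- **(K1)** $g_b(\sigma(n))=g_{\sigma b}(n)$ and $g_b(n^{-1})=\pm g_{*b}(n)$.
- **(K2)** $B(\lambda)$ is identified with $\{b\mid\varepsilon^*(b)\preceq\lambda\}$. The corresponding $g_b$ form a basis of $\{D_u\mid u\in V(\lambda)\}$.
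- **(K3)** The $g_b$ with $b\in B(\lambda)$ outside the Demazure crystal $B_w(\lambda)$ form a basis of $\{D_u\mid u\perp V_w(\lambda)\}$. The set $B_w(\lambda)\cup\{0\}$ is stable under each $\tilde e_i$. Applying $\tilde e^{\max}_{i_1},\tilde e^{\max}_{i_2},\dots$ along a reduced word of $w$ sends $B_w(\lambda)$ to the highest element.

We write $b_{w\lambda}$ for the extremal elements of $B(\lambda)$. Weights of crystal elements are taken in $B(\infty)$, except inside tensor products.

### 2.2. The twist

Put $\Delta_\lambda(n)=(u_{w_0\lambda},nu_\lambda)$, and extend this multiplicatively to $\lambda\in P$. The functions $\Delta_\mu g_b$ form a basis of the localization of $\mathbb C[N_-]$. Let $\widetilde B$ index this basis. We write $\Delta_\mu b\in\widetilde B$ for the index of $\Delta_\mu g_b$.

Let $\mathbf i=(i_1,\dots,i_\ell)$ be a reduced word of $w_0$. The PBW datum is a bijection $\mathrm{PBW}_{\mathbf i}:\widetilde B\to\mathbb Z^\ell$ taking $B(\infty)$ onto $\mathbb Z_{\ge0}^\ell$. Multiplication by $\Delta_\mu$ adds
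$$\mathbf p(\mu)=(\langle h_{i_k},\mu\rangle)_k$$
(see [JP25, Section 2]). Changes of reduced word are piecewise linear. If $\mathbf i^\vee=(i_\ell^*,\dots,i_1^*)$, then $\mathrm{PBW}_{\mathbf i^\vee}(*b)$ is the reversal of $\mathrm{PBW}_{\mathbf i}(b)$ (cf. [LP26, Lemma 7.1]).

By [KO21, Theorem 6.1, Corollary 6.2], the quantum twist for $w_0$ permutes the localized basis. It specializes to $\eta(f)(n)=f([n^T\bar w_0]_-)$, where $[\ ]_-$ is the $N_-$-factor of the Gauss decomposition. Equivalently,
$$\eta(D_u)(n)=\Delta_\lambda(n)^{-1}(u_{w_0\lambda},nu)\qquad(u\in V(\lambda)). \tag{2.2}$$
The permutation of $\widetilde B$ can thus be computed at $q=1$. The map $\eta$ reverses weights, commutes with $\sigma$, and inverts each $\Delta_\mu$.

By [JP25, Theorem 3.3], there is an upper unitriangular integer matrix $L$ such that
$$\mathrm{PBW}_{\mathbf i}(\eta b)=-L\cdot\mathrm{STR}_{\mathbf i}(b), \tag{2.3}$$
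where $\mathrm{STR}_{\mathbf i}$ is the string datum. The string datum is a piecewise linear function of the PBW datum [BZ01, Theorem 3.7]. Hence $\eta$ extends to a piecewise linear map of $\mathbb R^\ell$ with $\eta(\mathbf a+\mathbf p(\mu))=\eta(\mathbf a)-\mathbf p(\mu)$.

**Definition 2.1.** An element $b\in B(\infty)$ is

- *frozen* if $g_b=\Delta_\mu$ for some $\mu\in P_+$;
- *reduced* if it is not of the form $\Delta_{\Lambda_i}b'$ with $b'\in B(\infty)$;
- *stable* if $\Delta_\mu\eta b=b$ for some $\mu\in P$;
- *stable imaginary* if it is stable and not frozen.

Proposition 3.3 shows that $\mu$ is then dominant, so this agrees with [LP26, Definition 4.3]. Stable imaginary elements are imaginary by [LP26, Lemma 4.2].

An element with PBW datum $\mathbf a$ is reduced exactly when $\min\{a_k\mid i_k=i\}=0$ for all $i$. So every element of $B(\infty)$ is uniquely $\Delta_\mu b_0$ with $\mu\in P_+$ and $b_0$ reduced.

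### 2.3. The orbit Lie algebra

Let $\breve{\mathfrak g}$ be the orbit Lie algebra of $\sigma$. Its weight lattice is $P^\sigma$, its Weyl group is $\breve W=W^\sigma$, and its root lattice $\breve Q$ is contained in $Q$. It equals $\mathfrak g$ if $w_0=-1$. For $A_{2n-1}$, $A_{2n}$, $D_{2n+1}$, $E_6$ it has type $B_n$, $C_n$, $C_{2n}$, $F_4$ respectively. In all cases $-1\in\breve W$, and the degrees of $\breve W$ are the even degrees of $W$.

For $\lambda\in P_+^\sigma$, let $\sigma$ act on $V(\lambda)$ fixing $u_\lambda$. Jantzen's twining formula [Ja73] (see also [HS15]) states that
$$\sum_{\mu\in P^\sigma}\operatorname{tr}(\sigma|V(\lambda)_\mu)\,e^\mu=\breve\chi_\lambda, \tag{2.4}$$
where $\breve\chi_\lambda$ is the character of the irreducible $\breve{\mathfrak g}$-module $\breve V(\lambda)$.

## 3. Twist automorphisms and invariant tensors

For $\lambda,\mu,\nu\in P_+$, let $\mathcal I(\lambda,\mu,\nu)$ be the space of $G$-invariant trilinear forms on $V(\lambda)\times V(\mu)\times V(\nu)$. For $\phi$ in this space, put
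$$f_\phi(n)=\phi(nu_\lambda,u_\mu,u_{w_0\nu}).$$
Define
$$B[\lambda,\mu,\nu]=\{b\in B(\infty)\mid \operatorname{wt}b=-(\lambda+\mu+w_0\nu),\ \varepsilon^*(b)\preceq\lambda,\ \varepsilon(b)\preceq\mu\}.$$
The first lemma is standard.

**Lemma 3.1.** *The map $\phi\mapsto f_\phi$ is an isomorphism onto the span of the $g_b$ with $b\in B[\lambda,\mu,\nu]$.*

*Proof.* The map is injective because $u_\mu\otimes u_{w_0\nu}$ generates $V(\mu)\otimes V(\nu)$. The function $f_\phi$ has the stated weight. Since $N_-$ fixes $u_{w_0\nu}$,
$$f_\phi(n^{-1})=\phi(u_\lambda,nu_\mu,u_{w_0\nu}). \tag{3.1}$$
So $f_\phi$ lies in the stated span by (K1) and (K2). The elements $b_\mu\otimes b$ with $b\in B[\lambda,\mu,\nu]$ are the highest elements of weight $-w_0\nu$ in $B(\mu)\otimes B(\lambda)$. Hence the dimensions agree. ∎

Let $\phi_b$ be the form corresponding to $g_b$. Define $R:\mathcal I(\lambda,\mu,\nu)\to\mathcal I(\nu,\lambda,\mu)$ by $(R\phi)(z,x,y)=\phi(x,y,z)$.

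**Lemma 3.2.** *For $\phi\in\mathcal I(\lambda,\mu,\nu)$,*
$$\Delta_\lambda\,\eta(f_\phi)=(-1)^{\langle2\rho^\vee,\mu\rangle}f_{R\phi}\circ\sigma.$$

*Proof.* By (2.2), the left side at $n$ is $\phi(n^T\bar w_0u_\lambda,u_\mu,\bar w_0u_\nu)$. Apply $\bar w_0^{-1}(n^T)^{-1}$ to all three arguments. Since $n^T$ fixes $u_\mu$, equation (2.1) gives
$$\phi(u_\lambda,\bar w_0^{-1}u_\mu,\sigma(n)u_\nu)=(-1)^{\langle2\rho^\vee,\mu\rangle}(R\phi)(\sigma(n)u_\nu,u_\lambda,u_{w_0\mu}).\qquad∎$$

Every $b$ lies in some $B[\lambda,\mu,\nu]$, and $R^3=1$. Applying the lemma three times therefore gives
$$\eta^3b=\Delta_\kappa\,\sigma b\quad\text{for some }\kappa\in P. \tag{3.2}$$
No sign occurs, since both sides are basis elements. This is a form of the 6-periodicity of [KO21].

Let $S(\beta)$ be the set of $\sigma$-fixed stable elements of weight $-\beta$, and write $B[\beta]=B[\beta,\beta,\beta]$.

**Proposition 3.3.**

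(i) *The stable elements are the $\Delta_\mu b_0$ with $\mu\in P_+$ and $b_0$ reduced and stable. Every such $b_0$ is fixed by $\sigma$.*

(ii) *$S(\beta)$ is empty unless $\beta\in P_+^\sigma\cap Q$. For such $\beta$, the map $\tau=\Delta_\beta\eta$ permutes $B[\beta]$ and has fixed set $S(\beta)$. Moreover,*
$$\phi_{\tau b}(z,x,y)=\phi_b(\sigma x,\sigma y,\sigma z). \tag{3.3}$$

*Proof.* (i) Stability is unchanged by frozen factors. If $b_0$ is reduced and stable, then by (3.2) the reduced elements $\sigma b_0$ and $b_0$ differ by a frozen factor. So they are equal.

(ii) Let $b\in S(\beta)$, with $\Delta_\lambda\eta b=b$. Applying $\sigma$ gives $\lambda\in P^\sigma$. Comparing weights gives $2\lambda-\beta=\beta$, so $\lambda=\beta$.

Define $F$ on $N_-TN_+$ by $F(ntn')=g_b(n)\beta(t)$. Then
$$F(n^T\bar w_0)=\Delta_\beta(n)\,\eta(g_b)(n)=g_b(n),$$
so $F$ is also regular on $N_+\bar w_0B_+$. Each divisor $\overline{B_-s_iB_+}$ contains $\bar w_0$. Hence the union of the two open sets has complement of codimension at least two, and $F$ is regular on $G$. By the Borel–Weil theorem and (K2), $\beta$ is dominant and $\varepsilon^*(b)\preceq\beta$.

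Choose $\mu\succeq\varepsilon(b)$, so that $b\in B[\beta,\mu,\sigma\mu]$. Lemma 3.2 gives $g_b=\pm f_{R\phi_b}$ with $R\phi_b\in\mathcal I(\sigma\mu,\beta,\mu)$. Therefore $\varepsilon(b)\preceq\beta$. Thus $b\in B[\beta]$ and $\tau b=b$.

Conversely, let $\beta\in P_+^\sigma\cap Q$. The sign in Lemma 3.2 is then $+1$, and $\sigma$ fixes $u_\beta$ and $u_{w_0\beta}$. So $\tau$ preserves the span of $B[\beta]$ and acts by (3.3). It sends basis elements to basis elements, and $\tau^3=\sigma$. Its fixed points are therefore fixed by $\sigma$, and so lie in $S(\beta)$. ∎

## 4. PRV components and imaginary elements

A *triangle* is a triple of weights $(x,y,z)$ with $x+y+z=0$. The group $W$ acts diagonally on triangles. Kumar's theorem [Ku88] states that $V(\overline{w\lambda+\mu})$ occurs exactly once in $U(\mathfrak g)(u_{w\lambda}\otimes u_\mu)$.

**Lemma 4.1.** *Let $(x,y,z)$ be a triangle, and put $(\lambda,\mu,\nu)=(\overline x,\overline y,\overline z)$.*

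(i) *Exactly one $b\in B[\lambda,\mu,\nu]$ satisfies $\phi_b(u_x,u_y,u_z)\ne0$. We denote it by $b\langle x,y,z\rangle$.*

(ii) *If $y=\mu$ and $x=w\lambda$, then $b\in B_w(\lambda)$. The element $b_\mu\otimes b$ is the highest element in the component of $b_\mu\otimes b_x$.*

(iii) *For fixed $\lambda,\mu,\nu$, two triangles give the same element if and only if they are $W$-conjugate.*

*Proof.* The condition in (i) is $W$-invariant, so assume $y=\mu$ and $x=w\lambda$. Put
$$M=U(\mathfrak g)(u_x\otimes u_\mu)=U(\mathfrak n_-)(V_w(\lambda)\otimes u_\mu).$$
The vector $u_{w_0\nu}$ generates $V(\nu)$ and is killed by $\mathfrak n_-$. So an invariant form vanishes on $M\otimes V(\nu)$ exactly when it vanishes on $V_w(\lambda)\otimes u_\mu\otimes u_{w_0\nu}$. By (K3), such forms are spanned by the $\phi_b$ with $b\notin B_w(\lambda)$.

By Kumar's theorem and complete reducibility, they form a hyperplane in $\mathcal I(\lambda,\mu,\nu)$. Hence $B[\lambda,\mu,\nu]\cap B_w(\lambda)$ consists of a single element $b$. The form $\phi_b$ gives a nonzero map $M\to V(\nu)^*$. This map sends the generator to a nonzero vector of extremal weight $-z$, which pairs nontrivially with $u_z$. This proves (i) and the first part of (ii).

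For the rest we use paths, following Littelmann's proof of the PRV conjecture [Li94]. The element $b_\mu\otimes b_x$ is the straight path to $\mu$ followed by $\gamma(t)=\mu+tx$ for $0\le t\le1$.

Suppose that $\gamma$ is dominant up to a maximal time $t_0<1$ and straight afterwards. Choose a wall $i$ through which it leaves the dominant chamber. Then $\tilde e_i^{\max}$ reflects the part after $t_0$ by $s_i$, and the new path has the same form. The endpoint rises at each step, so the process ends at $t\mapsto\overline{\mu+tx}$.

The highest element is therefore $b_\mu\otimes b'$, where $b'$ is the path $t\mapsto\overline{\mu+tx}-\mu$. We have $b'\in B[\lambda,\mu,\nu]$, and $b'\in B_w(\lambda)$ by (K3). So $b'=b$, which proves (ii). The initial direction of this path lies in $W_\mu x$. Hence $b$ determines $W_\mu x$, which proves (iii). ∎

**Theorem 4.2.** *Let $0\ne\lambda\in P_+$ and $v\in W$ satisfy*
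$$\lambda-v\lambda+v^2\lambda=0. \tag{4.1}$$
*Let $(j_1,\dots,j_m)$ be a reduced word of $v$, and put $c_k=\langle h_{j_k},s_{j_{k+1}}\cdots s_{j_m}\lambda\rangle$.*

(i) *The element*
$$b(\lambda,v)=\tilde e_{j_m}^{\,c_m}\cdots\tilde e_{j_1}^{\,c_1}\,b_{v^2\lambda}\in B(\lambda)\subset B(\infty)$$
*is reduced and stable imaginary, of weight $-\lambda$.*

(ii) *If $v'$ also satisfies (4.1), then $b(\lambda,v)=b(\lambda,v')$ if and only if $v'\lambda\in W_\lambda v\lambda$.*

(iii) *Conversely, let $(x,y,z)$ be any triangle in $W\lambda$ with $b\langle x,y,z\rangle\in S(\lambda)$. Then this element is $b(\lambda,v)$ for some $v$ satisfying (4.1).*

*Proof.* Applying $1+v$ to (4.1) gives $v^3\lambda=-\lambda$, so $\lambda\in P^\sigma$. Also $\lambda=v\lambda-v^2\lambda\in Q$. Thus $(v^2\lambda,\lambda,-v\lambda)$ is a triangle in $W\lambda$.

By Lemma 4.1(ii), $b_\lambda\otimes b_{v^2\lambda}$ lies in a copy of $B(\lambda)$, where it has the extremal weight $v\lambda$. The operator $\tilde e_{j_m}^{\,c_m}\cdots\tilde e_{j_1}^{\,c_1}$ takes it to the highest element, acting only on the second factor. Therefore
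$$b(\lambda,v)=b\langle v^2\lambda,\lambda,-v\lambda\rangle.$$
Part (ii) now follows from Lemma 4.1(iii).

For any triangle in $W\lambda$, equation (3.3) and Lemma 4.1(i) give
$$\tau\, b\langle x,y,z\rangle=b\langle\sigma z,\sigma x,\sigma y\rangle=b\langle-z,-x,-y\rangle.$$
So $b\langle x,y,z\rangle$ is fixed by $\tau$ exactly when $v(-z,-x,-y)=(x,y,z)$ for some $v\in W$. After conjugating so that $y=\lambda$, this says $z=-v\lambda$, $x=v^2\lambda$ and $v^3\lambda=-\lambda$. This proves (iii), and shows that $b=b(\lambda,v)$ lies in $S(\lambda)$.

It remains to show that $b$ is reduced, for then it is not frozen. Put $w=v^2$ and $Y=N_-\cap\overline{B_+wB_+}$. For every $\kappa\in P_+$, the vectors $nu_\kappa$ with $n\in Y$ span $V_w(\kappa)$. Since $b\in B_w(\lambda)$, the function $g_b$ is not identically zero on $Y$.

Suppose that $\Delta_{\Lambda_i}$ divides $g_b$. Then it too is nonzero on $Y$, which forces $w\Lambda_i=w_0\Lambda_i$. Since $\sigma b=b$, the same holds for $i^*$. So $\kappa=\Lambda_i+\Lambda_{i^*}$ satisfies $v^2\kappa=-\kappa$. But $\lambda+v^2\lambda+v^4\lambda=0$, and hence
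$$0=(\lambda+v^2\lambda+v^4\lambda,\kappa)=(\lambda,\kappa)>0,$$
a contradiction. ∎

In an important case the PBW datum is linear in $\lambda$.

**Proposition 4.3.** *Assume in addition that $v^3=w_0$ and $\ell(w_0)=3\ell(v)$. Let $\mathbf j$ be a reduced word of $v$, and put $\mathbf i=\mathbf j\mathbf j\mathbf j$ and $\lambda_{\mathbf j}=(\langle h_{j_k},\lambda\rangle)_k$. Then*
$$\mathrm{PBW}_{\mathbf i}(b(\lambda,v))=(\lambda_{\mathbf j},\mathbf 0,\lambda_{\mathbf j}).$$

*Proof.* Put $b=b(\lambda,v)$. Since $b\in B_{v^2}(\lambda)$, the last block of $\mathrm{STR}_{\mathbf i}(b)$ is zero by (K3). Now $b=\Delta_\lambda\eta b$, and the matrix in (2.3) is upper triangular. So the last block of $\mathrm{PBW}_{\mathbf i}(b)$ is $\lambda_{\mathbf j}$.

The element $v^{-1}$ also satisfies (4.1). By (3.1), the involution $*$ exchanges the first two entries of a triangle. Hence
$$*b=b\langle\lambda,v^2\lambda,-v\lambda\rangle=b(\lambda,v^{-1}).$$
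The word $\mathbf i^\vee$ is the cube of a reduced word of $w_0v^{-1}w_0=v^{-1}$. Applying the first paragraph to $*b$ shows that the first block of $\mathrm{PBW}_{\mathbf i}(b)$ is $\lambda_{\mathbf j}$.

These two blocks contribute $(\lambda-v\lambda)+(v^2\lambda-v^3\lambda)=\lambda$ to $-\operatorname{wt}b$. This is the whole weight, so the middle block is zero. ∎

**Example 4.4.** In types $G_2$, $F_4$ and $E_8$, let $c$ be a Coxeter element, $h$ the Coxeter number, and $v=c^{h/6}$. All exponents are prime to $6$, so $1-v+v^2=0$. Proposition 4.3 applies to every nonzero dominant $\lambda$ and gives linear families with $2$, $4$ and $8$ parameters. In these types, $B(\infty)_{-\beta}$ therefore contains a stable imaginary element if and only if $\beta$ is nonzero and dominant. The element $(1,1,0,0,1,1)$ of [LP26, Remark 5.6] is $b(\rho,s_1s_2)$.

**Remark 4.5.** We compare with [LP26, Theorem 5.4], using its notation. Its hypothesis (b) says that $w\Lambda=-\Lambda$ on the subdiagram $\operatorname{supp}(w)$. The components on which $\Lambda\neq0$ are then of finite type, so we take $\operatorname{supp}(w)=I$.

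Put $z=\prod_{j\in J}s_j$ and $\zeta=\Lambda-z\Lambda$. Hypotheses (a)–(c) and (e) give $u\Lambda=\zeta$. Their element is then $\prod_j\tilde e_j^{\langle h_j,\Lambda\rangle}b_{-\zeta}$, which is $b\langle-\zeta,\Lambda,-z\Lambda\rangle$ by Lemma 4.1(ii). Their proof shows that $\tau$ fixes it, so it is one of the elements of Theorem 4.2. For a triple $(v,J,\Lambda)$ as in [LP26, Corollary 5.5], it is $b(\Lambda,zv)$.

**Remark 4.6.** Let $b\in S(\beta)$, and let $x\in W$ satisfy $x\beta=w_0\beta$. Write $g_b=D_u$ with $u\in V(\beta)$. By (2.2), $g_b(n)=(u_{x\beta},nu)$. This function is left invariant under $N_-\cap\bar xN_-\bar x^{-1}$, so $b$ lies in the crystal $B(x)$ of $A_q(\mathfrak n(x))$. Formula (2.2) holds with $x$ in place of $w_0$ [KO21, Theorem 6.1], so $b$ is also stable for the twist $\eta_x$.

## 5. Enumeration of stable elements

Let $K$ be the simply connected compact group of $\breve{\mathfrak g}$, with Haar probability measure. Put $s(\beta)=|S(\beta)|$.

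**Theorem 5.1.** *For $\beta\in P_+^\sigma$,*
$$s(\beta)=\int_K\breve\chi_\beta(k^3)\,dk=\sum_{w\in\breve W}\operatorname{sgn}_{\breve W}(w)\,\dim\breve V(\beta)_{(\rho-w\rho)/3}.$$
*For all other $\beta$ we have $s(\beta)=0$. The number of reduced stable elements of weight $-\beta$ is*
$$s^\circ(\beta)=\sum_{J=\sigma J\subset I}(-1)^{|J/\sigma|}\,s\Bigl(\beta-2\sum_{j\in J}\Lambda_j\Bigr).$$
*The number of all stable elements of weight $-\beta$ is $\sum_{\mu\in P_+}s^\circ(\beta-\mu-\sigma\mu)$.*

*Proof.* The integral is the coefficient of $\breve\chi_0$ in $\breve\chi_\beta(t^3)$. By Weyl's character formula it equals the alternating sum. That sum vanishes unless $3\beta\in\breve Q$. Since $-1\in\breve W$, we always have $2\beta\in\breve Q$. So the sum vanishes unless $\beta\in\breve Q$, and we may assume $\beta\in Q$.

Put $V=V(\beta)$, and define $\Xi(z\otimes x\otimes y)=\sigma x\otimes\sigma y\otimes\sigma z$ on $V^{\otimes3}$. By Proposition 3.3, $s(\beta)$ is the trace of the permutation $\tau$. By (3.3), this is the trace of $\Xi$ on $(V^{\otimes3})^G$. For $t\in T$, formula (2.4) gives
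$$\operatorname{tr}(t\,\Xi\mid V^{\otimes3})=\operatorname{tr}((t\sigma)^3\mid V)=\sum_{\mu\in P^\sigma}\operatorname{tr}(\sigma|V_\mu)\,\mu(t)^3=\breve\chi_\beta(t^3).$$

On the other hand, $\Xi$ sends the isotypic component of $V(\nu)$ to that of $V(\sigma\nu)$. By (2.4) again, the same trace is $\sum_{\nu\in P_+^\sigma}a_\nu\breve\chi_\nu(t)$, where $a_\nu$ is the trace of $\Xi$ on the highest weight vectors of weight $\nu$. Since $a_0=s(\beta)$, the first formula follows.

By Proposition 3.3(i), $s(\beta)=\sum_{\mu\in P_+^\sigma}s^\circ(\beta-2\mu)$. Inclusion–exclusion gives the second formula. The last statement also follows from Proposition 3.3(i). ∎

**Example 5.2.** In type $G_2$, with highest root $\theta$, the formula reads $s(\beta)=\dim V(\beta)_0-\dim V(\beta)_\theta$. For $\beta=\rho$ it gives $4-2=2$. The two elements are $b(\rho,s_1s_2)$ and $b(\rho,s_2s_1)$.

## 6. Families of stable elements for finite types

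Take a reduced word of $w_0$ in $\breve W$, and expand each letter into a reduced word in $W$. This gives a reduced word $\mathbf i$ divided into blocks of the forms $(i)$, $(i,i^*)$ and $(i,i^*,i)$. If $w_0=-1$, then $\mathbf i$ is arbitrary. Let $d$ be as in (1.1).

**Theorem 6.1.** *There is a finite union $\mathfrak S\subset\mathbb R_{\ge0}^\ell$ of rational polyhedral cones with the following properties.*

(i) *The lattice points of $\mathfrak S$ are exactly the PBW data of the reduced stable elements.*

(ii) *The section $\Sigma=\{\mathbf a\in\mathfrak S\mid\sum a_k=1\}$ is an $\mathbb F_3$-homology manifold of dimension $d-1$ with the $\mathbb F_3$-homology of $S^{d-1}$. It is empty if $d=0$.*

*In particular, every maximal cone of $\mathfrak S$ has dimension $d$.*

*Proof.* Let $r$ be the rank of $\breve{\mathfrak g}$ and $N$ its number of positive roots.

**Step 1: the fixed set.** The words $\mathbf i$ and $\sigma\mathbf i$ differ by at most one commutation or braid move in each block. The braid move acts on PBW data by
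$$(a,b,c)\mapsto(b+c-m,\ m,\ a+b-m),\qquad m=\min(a,c),$$
and its fixed points are those with $a=b=c$. So the $\sigma$-fixed elements of $\widetilde B$ are the lattice points of the space $\mathcal V\cong\mathbb R^N$ of vectors constant on each block.

This space contains $\mathcal F=\mathbf p(P^\sigma\otimes\mathbb R)\cong\mathbb R^r$. The map $\eta$ preserves $\mathcal V$ and induces a piecewise linear map $\bar\eta$ of $\mathcal V/\mathcal F$. By (3.2), $\bar\eta^3=1$.

Each class in $\mathcal V/\mathcal F$ has a unique representative with $\min\{a_k\mid i_k=i\}=0$ for all $i$, and this representative depends piecewise linearly on the class. Let $\mathfrak S$ consist of the representatives of the fixed classes. Then (i) follows from Proposition 3.3(i).

**Step 2: Smith theory.** The map $\bar\eta$ gives an action of $\mathbb Z/3$ on the sphere of rays in $\mathcal V/\mathcal F$. A fixed ray is fixed pointwise, so the fixed set is homeomorphic to $\Sigma$.

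Smith's theorem (see [BV11, Section 4]) says that the fixed set of $\mathbb Z/p$ acting on a sphere is either empty, or an $\mathbb F_p$-homology manifold with the $\mathbb F_p$-homology of a sphere of the same dimension. So (ii) holds with $d$ replaced by $e=\dim\mathfrak S$. To find $e$, we estimate
$$Z(t)=\sum_\beta s(\beta)\,\dim\breve V(\beta)\;e^{-t(|\beta+\rho|^2-|\rho|^2)}\qquad(t\to0^+)$$
in two ways.

**Step 3: the lattice estimate.** The elements of $\bigcup_\beta S(\beta)$ correspond to pairs $(\mathbf a,\mu)$ with $\mathbf a\in\mathfrak S\cap\mathbb Z^\ell$ and $\mu\in P_+^\sigma$. The weight $\beta$ of such a pair satisfies $2\mu\preceq\beta$ and $|\beta|\asymp|\mathbf a|+|\mu|$. The number of $\mathbf a$ with $|\mathbf a|\le R$ is $\asymp R^e$.

Weyl's formula gives $\dim\breve V(\beta)=O((1+|\beta|)^N)$, and hence $Z(t)=O(t^{-(e+r+N)/2})$. For a lower bound, put $R=t^{-1/2}$. Keep only the pairs with $|\mathbf a|\le R$ and with all coordinates of $\mu$ in $[R,2R]$. There are $\asymp R^{e+r}$ of them, and each contributes $\asymp R^N$. Thus
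$$Z(t)\asymp t^{-(e+r+N)/2}. \tag{6.1}$$

**Step 4: the heat kernel estimate.** Only $\beta\in\breve Q$ contribute to $Z(t)$. By Theorem 5.1,
$$Z(t)=\int_{K'}H_t(k^3)\,dk,$$
where $H_t$ is the heat kernel of the adjoint group $K'$ of $K$. For $t\le1$, the kernel $H_t(k)$ is bounded above and below by functions of the form $Ct^{-\dim K'/2}\exp(-c\operatorname{dist}(k,1)^2/t)$ [LY86].

The set $X=\{k\in K'\mid k^3=1\}$ is a finite union of conjugacy classes. At $k\in X$, the differential of cubing is $1+\operatorname{Ad}k+\operatorname{Ad}k^2$. This is three times the projection onto the normal space of the class. Hence $\operatorname{dist}(k^3,1)\asymp\operatorname{dist}(k,X)$ on $K'$. Integrating in tubular neighbourhoods gives
$$Z(t)\asymp t^{-\dim X/2}. \tag{6.2}$$

**Step 5: the dimension of $X$.** We recall an argument from [Se06]. Let $N_3$ be the number of positive roots of $\breve{\mathfrak g}$ whose height is divisible by $3$. Every class in $X$ contains an element $k=\exp(2\pi i\xi/3)$ with $\xi$ a regular dominant coweight. The product
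$$\prod_{\alpha>0}\frac{1-y^{\langle\alpha,\xi\rangle}}{1-y^{\operatorname{ht}\alpha}}$$
is a polynomial in $y$, being the principal specialization of a character of the dual group. It has no pole at $y=e^{2\pi i/3}$, so at least $N_3$ positive roots are trivial on $k$. Equality holds for $\xi=\rho^\vee$. Therefore $\dim X=2N-2N_3$.

Comparing (6.1) and (6.2) gives $e=N-r-2N_3$. Let $m_i$ be the exponents of $\breve{\mathfrak g}$. The number of roots of height $j$ is $|\{i\mid m_i\ge j\}|$, so
$$e=\sum_i\bigl(m_i-1-2\lfloor m_i/3\rfloor\bigr).$$
Each $m_i$ is odd. Checking the three residues modulo $6$ shows that the summand is $2\lfloor(m_i+1)/6\rfloor$. Thus $e=d$. ∎

Call $\{\sum_jk_j\mathbf a_j\mid k_j\in\mathbb Z_{\ge0}\}$ an *$m$-parameter family* if the PBW data $\mathbf a_1,\dots,\mathbf a_m$ are linearly independent modulo $\mathbf p(P\otimes\mathbb R)$.

**Corollary 6.2.**

(i) *Every stable imaginary element lies in a $d$-parameter family whose nonzero members are all stable imaginary. There is no $(d+1)$-parameter family of stable elements.*

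(ii) *The number of reduced stable elements of height at most $R$ is $\asymp R^d$.*

(iii) *Stable imaginary elements exist except in types $A_1,A_2,A_3,A_4,B_2$.*

*Proof.* The set $\mathfrak S$ maps injectively to $\mathbb R^\ell/\mathbf p(P\otimes\mathbb R)$. Let $b=\Delta_\mu b_0$ be stable imaginary, with $b_0$ reduced. Choose a $d$-dimensional cone of $\mathfrak S$ containing $\mathbf a_1=\mathrm{PBW}_{\mathbf i}(b_0)$, and extend $\mathbf a_1$ to $d$ independent lattice points of that cone. Replacing $\mathbf a_1$ by $\mathbf a_1+\mathbf p(\mu)$ gives the required family. Conversely, any family of stable elements maps into the image of $\mathfrak S$, which has dimension $d$. Parts (ii) and (iii) follow from Theorem 6.1 and (1.1). ∎

## 7. Leclerc's types

We have $d=2$ exactly in the six types below. Nodes are numbered as in [LP26, Proposition 6.1].

| type | $\gamma_1$ | $\gamma_2$ |
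|---|---|---|
| $A_5$ | $\Lambda_2+\Lambda_4$ | $\Lambda_1+2\Lambda_3+\Lambda_5$ |
| $A_6$ | $\Lambda_2+\Lambda_5$ | $\Lambda_1+\Lambda_3+\Lambda_4+\Lambda_6$ |
| $B_3$ | $\Lambda_2$ | $\Lambda_1+2\Lambda_3$ |
| $C_3$ | $\Lambda_2$ | $\Lambda_1+\Lambda_3$ |
| $D_4$ | $\Lambda_2$ | $\Lambda_1+\Lambda_3+\Lambda_4$ |
| $G_2$ | $\Lambda_1$ | $\Lambda_2$ |

Let $z_k$ be the longest element of the parabolic subgroup generated by the support of $\gamma_k$, and put $v=z_1z_2$. This is a Coxeter element of $\breve W$, whose Coxeter number is $6$. We have $v^3=w_0$ and $3\ell(v)=\ell(w_0)$.

In each row one checks that $z_{3-k}z_k\gamma_k=\gamma_k-z_k\gamma_k$. Since $z_{3-k}$ fixes $\gamma_k$, both $\gamma_1$ and $\gamma_2$ satisfy (4.1) for $v$ and for $v^{-1}$.

**Theorem 7.1.** *In these six types, the stable imaginary elements are exactly*
$$\Delta_\mu\,b(k_1\gamma_1+k_2\gamma_2,\ v^{\pm1}),\qquad\mu\in P_+,\quad(k_1,k_2)\in\mathbb Z_{\ge0}^2\setminus\{(0,0)\}.$$
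*The two signs give the same element if and only if $k_1k_2=0$. The PBW data are given by Proposition 4.3.*

*Proof.* These elements are stable imaginary by Theorem 4.2(i). Put $\lambda=k_1\gamma_1+k_2\gamma_2$. If $k_1k_2\ne0$, then $\lambda$ is regular and $v\lambda\ne v^{-1}\lambda$. If $k_1k_2=0$, then one of the $z_k$ lies in $W_\lambda$ and takes $v\lambda$ to $v^{-1}\lambda$. Theorem 4.2(ii) now gives the claim about signs.

Let $C=\mathbb R_{\ge0}\gamma_1+\mathbb R_{\ge0}\gamma_2$. By Proposition 4.3 and a change of reduced word, the maps $\lambda\mapsto\mathrm{PBW}_{\mathbf i}(b(\lambda,v^{\pm1}))$ extend to piecewise linear maps $C\to\mathfrak S$. Both are sections of the map sending a PBW datum to the negative of its weight. They agree at a rational point exactly when it lies on the boundary of $C$, and hence the same holds at every point.

Their images therefore form an embedded circle in $\Sigma$. By Theorem 6.1, $\Sigma$ is a connected graph and a homology manifold, so it is itself a circle. The two images thus cover $\mathfrak S$. A reduced stable element has weight $-\lambda$ with $\lambda\in C\cap P=\mathbb Z_{\ge0}\gamma_1+\mathbb Z_{\ge0}\gamma_2$, so it appears in the list unless it is trivial. ∎

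By [LP26, Section 7] and Remark 4.5, Leclerc's examples lie on the boundary rays $k_1k_2=0$.

## 8. Imaginary modules over quantum affine algebras

Let $U_q'(\widehat{\mathfrak g})$ be an untwisted quantum affine algebra, and let $\mathfrak g_{\rm fin}$ be the simply-laced algebra attached to its Hernandez–Leclerc category. A $Q$-datum gives a Schur–Weyl duality functor. It sends simple modules to simple modules, imaginary modules to imaginary modules, and the cuspidal modules of an adapted word to fundamental modules (see [LP26, Propositions 8.1 and 8.2]).

Stable imaginary elements give imaginary modules over quiver Hecke algebras [LP26, Lemmas 4.2 and 4.4]. Corollary 6.2, applied to $\mathfrak g_{\rm fin}$, therefore gives families of imaginary modules with $d(\mathfrak g_{\rm fin})$ parameters.

**Example 8.1.** In type $E_8^{(1)}$, let $\xi$ be any height function. Let $c$ be the Coxeter element that lists the nodes by increasing height. The word $c^{15}$ is adapted, and the $(k+1)$-th occurrence of $i$ corresponds to $Y_{i,\xi(i)+2k}$. By Example 4.4, the simple module with highest monomial
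$$\prod_{i=1}^8\ \prod_{k\in\{0,\dots,4\}\cup\{10,\dots,14\}}Y_{i,\,\xi(i)+2k}^{\,\lambda_i}$$
is imaginary for every nonzero $(\lambda_1,\dots,\lambda_8)\in\mathbb Z_{\ge0}^8$. The $E_8^{(1)}$ family of [LP26, Section 8.2] is the case $\lambda_1=\dots=\lambda_7=0$.
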